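\documentclass[english,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{mainthm}{Main Theorem}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ft}{\mathfrak t}

\begin{document}
\title[Removal of polar sets]{Removal of polar sets for varieties with big reductive representation of $\pi_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth projective variety of general type whose fundamental group has a big reductive representation. We find a proper Zariski closed set $Z\subset X$ such that every holomorphic map to $X$ from the complement of a closed polar set in a Riemann surface either extends or has its image in $Z$. For curves this is Nishino's theorem. It follows that the Green--Griffiths property of $X$ holds for all parabolic Riemann surfaces of finite genus, with no condition on their Euler characteristic.
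\end{abstract}
\maketitle

\section{Introduction}

Whether a singularity of a holomorphic map is removable depends on the target and on the size of the singular set. For maps to a compact curve of genus at least two, isolated points are removable by Picard's theorem. Nishino \cite{Nis79} proved that all closed \emph{polar} sets, that is, closed sets of logarithmic capacity zero, are removable as well. This does not follow formally from the case of a point: by Matsumoto's examples \cite{Mat60} it fails for maps to $\PP^1\setminus\{0,1,\infty\}$.

In higher dimension, Suzuki \cite{Suz87} considered compact quotients of bounded domains. The corresponding conjecture for compact hyperbolic manifolds is recorded in \cite[\S2.1]{PS14}, and hyperbolic targets are treated in the recent preprint \cite{Pre26}. The other analogue of a curve of genus at least two is a variety of general type. It may contain rational curves and abelian varieties, so one has to allow an exceptional set, as in the Green--Griffiths conjecture. For isolated singularities this is understood when the fundamental group is big.

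\begin{defi}
Let $X$ be a smooth complex projective variety. A representation $\varrho:\pi_1(X)\to \mathrm{GL}_N(\C)$ is {\rm reductive} if the Zariski closure of its image is reductive. It is {\rm big} if it has infinite image on the fundamental group of the normalization of each positive dimensional subvariety through a very general point.
\end{defi}

Building on work of Zuo \cite{Zuo96} and Yamanoi \cite{Yam10,Yam15}, Cadorel, Deng and Yamanoi proved the following.

\begin{thm}[{\cite[Theorems A and C]{CDY22}}]\label{CDY}
Suppose that $X$ has a big reductive representation. Then $X$ is of general type if and only if there is a proper Zariski closed set containing the image of every punctured disc with an essential singularity. This holds whenever the Zariski closure of the image of the representation is semisimple.
\end{thm}

P\u{a}un and Sibony \cite{PS14} raised the problem of replacing $\C$, in the Green--Griffiths conjecture, by parabolic Riemann surfaces such as complements of polar sets. The lemma on the logarithmic derivative then acquires an error term, the weighted Euler characteristic of the source. Their degeneracy theorems assume that this term is small compared with the characteristic function of the map. For the complement of a Cantor set no such bound is available. We remove the assumption for the varieties of Theorem~\ref{CDY}.

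\begin{mainthm}
Let $X$ be a smooth complex projective variety of general type with a big reductive representation of $\pi_1(X)$. There is a proper Zariski closed set $Z\subsetneq X$ with the following property. If $E$ is a closed polar set in a connected Riemann surface $S$, then every holomorphic map $f:S\setminus E\to X$ with image not contained in $Z$ extends holomorphically to $S$.
\end{mainthm}

\begin{rmk}
The theorem covers all varieties of general type and maximal Albanese dimension, and all varieties with a big Zariski dense representation in a semisimple group. To our knowledge it is new in both cases. General type is necessary by Theorem~\ref{CDY}, and Matsumoto's examples rule out a logarithmic version. We make no claim about varieties of general type without such a representation.
\end{rmk}

\begin{cor}
Let $X$ and $Z$ be as in the Main Theorem.
\begin{enumerate}
\item The image of a holomorphic map to $X$ from a parabolic Riemann surface of finite genus lies in $Z$ or in an algebraic curve.
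\item If $E$ is a closed pluripolar set in a connected complex manifold $U$, every holomorphic map $U\setminus E\to X$ with image not in $Z$ extends meromorphically to $U$.
\end{enumerate}
\end{cor}
\begin{proof}
A parabolic surface of finite genus is the complement of a closed polar set in a compact surface, which gives (1). For (2), choose near a point of $E$ a product chart $U'\times D$, with $D$ a disc, such that $E$ misses a neighbourhood of $U'\times\partial D$. Almost every disc $\{u\}\times D$ meets $E$ in a polar set and is not sent into $Z$. The map extends on these discs, and the Levi--Rothstein extension theorem \cite{Siu74} applies to its coordinates.
\end{proof}

\section{Spectral data and the strategy of the proof}

We write $D(z,r)$ for a disc, put $D_r=D(0,r)$, and normalize $dd^c\log|z|^2=\delta_0$. The representation enters only through the next proposition. It rests on the dichotomy between integral and $p$-adically unbounded representations, as used in \cite{Zuo96,Yam10,CDY22}.

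\begin{prop}\label{data}
Let $X$ have a big reductive representation. There exist a finite Galois cover $p:X^s\to X$, with $X^s$ normal and irreducible and with group $W$, an abelian variety $A$ with an affine action of $W$, a projective variety $P$ with trivial action, an equivariant morphism $a:X^s\to T:=A\times P$, and one-forms $\omega_1,\dots,\omega_l$ on $A$, such that:
\begin{enumerate}
\item[(a)] $a$ is generically finite onto its image $Y$.
\item[(b)] The $a^*\omega_i$ are distinct sections of $p^*\Omega_X^1$, and $W$ permutes them faithfully. The $\omega_i$ do not all vanish on any nonzero abelian subvariety.
\item[(c)] For every holomorphic $h:\C^*\to X$, the induced map to $P$ is constant. If $F$ is the induced multivalued map to $\Lie A$, then $F'$ is a holomorphic function of $z^{1/k}\in\C^*$ for some $k$.
\end{enumerate}
\end{prop}
\begin{proof}
We use the following facts from \cite{GS92}, \cite[\S3]{Eys04} and \cite{DM24}. A Zariski dense representation in a semisimple group over a non-archimedean local field has an equivariant pluriharmonic map to the Bruhat--Tits building. The roots, applied to the $(1,0)$-part of its differential, define a multivalued holomorphic one-form. This form does not depend on the choice of the pluriharmonic map, and it is compatible with pull-back to smooth projective varieties.

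Choose a finite \'etale Galois cover $X'\to X$ on which the algebraic monodromy group is connected. This group has an isogeny onto the product of a torus and adjoint simple groups $G_i$. Let $\varrho_i$ be the representation in $G_i$. The generic point $\tau_i$ of a component of $\operatorname{Hom}(\pi_1(X'),G_i)_{\overline{\mathbb Q}}$ through $\varrho_i$ is Zariski dense, and $\ker\tau_i\subset\ker\varrho_i$. There are two cases.

If, for some component, a trace of $\operatorname{Ad}\tau_i$ is not an algebraic integer, then $\tau_i$ is unbounded over a suitable $p$-adic field (cf.\ \cite[Lemma 4.1]{Tit72}). We take its multivalued form. Otherwise $\varrho_i$ is rigid in $G_i$ and has integral traces. Then $\operatorname{Ad}\varrho_i$ is a complex direct factor of a polarized $\mathbb Z$-variation of Hodge structure \cite[\S4]{Sim92}. For the torus we take a basis of $H^0(X',\Omega^1)$.

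Push all these forms and variations forward to $X$. Let $P$ be the image of the period map, which is projective \cite{Gri70}. Let $X^s$ be the splitting cover of the forms. Let $A$ be the quotient of the Albanese variety of a resolution of $X^s$ by the largest abelian subvariety on which the forms vanish. The map to $A$ contracts the fibres of the resolution, and (b) holds.

For (a), take a general fibre of the Stein factorization of $X'\to T/W$. The image $N$ of its fundamental group is normal in $\pi_1(X')$. It has finite image in the torus and in the factors of the second case. In the first case $\tau_i(N)$ is bounded, since the harmonic map is constant along the fibre. If it were infinite it would be Zariski dense, so $\operatorname{Ad}\tau_i(N)$ would be a bounded set spanning $\operatorname{End}(\Lie G_i)$. This set is stable under conjugation by $\tau_i$, so $\tau_i$ would be bounded. Thus $\varrho(N)$ is finite, and the fibre is a point.

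For (c), period maps are constant on $\C$. A resolution of the Zariski closure of $h$ has a Zariski dense entire curve, so all linear representations of its fundamental group in characteristic zero are virtually abelian \cite[Theorem 1.1]{Yam10}. On a finite \'etale cover $V$, the $\tau_i$ and their conjugates under the deck group therefore have abelian image. Each of them acts by translations on a flat of its building, and has a pluriharmonic map into that flat. Hence our forms are single-valued on $V$. Let $V^s$ be a resolution of a component of $V\times_XX^s$ dominating $V$. By (b), the map $\operatorname{Alb}V^s\to A$ kills the identity component of the kernel of $\operatorname{Alb}V^s\to\operatorname{Alb}V$. So every one-form of $A$ descends to $V$. Since $h$ lifts to $V$ after extracting a root of $z$, (c) follows.
\end{proof}

Let $X^s\to X_0^s\to T$ be the Stein factorization of $a$, and put $X_0=X_0^s/W$. The morphism $\pi:X\to X_0$ is birational. It contracts all rational curves, by (b), (c) and the absence of symmetric differentials on $\PP^1$. Embed $X_0$ in a projective space, and denote by $\omega$ the Fubini--Study form and its pull-back to $X$.

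Fix an ample bundle $L=L_A\boxtimes L_P$ on $T$. We give $L_A$ a metric whose curvature is invariant under translations and under $W$. Norm $\Lie A$ so that this curvature pulls back to Lebesgue measure under $z\mapsto zv$ when $|v|=1$. A \emph{line} in $T$ is a map $z\mapsto x+zv$ with $v\in\Lie A$ and $|v|=1$. A line in $X_0$ is an entire curve which projects to $T/W$ as such a map does. Since $X_0\to T/W$ is finite, the lines in $X_0$ form a compact family of nonconstant maps.

The proof has three steps. In Section~\ref{drift} we construct a quasi-plurisubharmonic function $u$ whose Laplacian is positive on average along every disc close to a line. Its poles form the set $Z$. In Section~\ref{local} we replace maps defined off very small holes by holomorphic discs. In Section~\ref{global} we show that near an essential singularity most of the area is close to lines. The positivity of the Laplacian then contradicts the polarity of $E$.

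\section{Lines and a potential with positive drift}\label{drift}

From now on $X$ is of general type.

\begin{prop}\label{key}
There is a function $u=\sum_i c_i\log\|\sigma_i\|^2\le0$, where $c_i>0$ and $\sigma_i$ is a nonzero finite tuple of sections of $\mathcal O_{X_0}(k_i)$, with the following properties.
\begin{enumerate}
\item $\sigma_1=(s_0,\dots,s_N)$ defines $\pi^{-1}$ followed by an embedding $X\subset\PP^N$, and $\sigma_2=s_0\ne0$.
\item There are $R_0,\ep_0,c>0$ and a radial $\theta\in C_c^\infty(D_{R_0})$, with $\theta\ge0$ and $\int\theta=1$, such that
\[
\int\theta\,dd^c(u\circ g)\ge c
\]
for every holomorphic $g:D_{R_0}\to X$ with $u\circ g\not\equiv-\infty$ and with $\pi g$ uniformly $\ep_0$-close to a line.
\end{enumerate}
\end{prop}

The \emph{closure} of a unit vector $v$ is the smallest abelian subvariety $B$ with $v\in\Lie B$. For a tuple $\sigma$ of sections and a holomorphic curve $g$, let $\nu_\sigma=dd^c\log|\sigma\circ g|^2$, computed in local frames. This is a positive measure.

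\begin{lem}\label{count}
Let $v$ have closure $B$, and let $\ell$ be a line of direction $v$ in a $B$-orbit $O\subset T$. The following hold uniformly in $O$, $\ell$, $\sigma$ and $S$.
\begin{enumerate}
\item For nonzero tuples $\sigma$ of sections of $L^k|_O$ of a fixed length, $\nu_\sigma$ is bounded on unit discs and $\nu_\sigma(D_\rho)=(k+o(1))\pi\rho^2$.
\item For closed sets $S\subset O$ of codimension at least two and bounded degree, $\ell^{-1}(S)$ has $o(\rho^2)$ points in $D_\rho$.
\end{enumerate}
\end{lem}
\begin{proof}
The line is Zariski dense in $O$. By compactness, $\log\|\sigma\circ\ell\|$ is bounded in $L^1$ on unit discs when $\sigma$ has norm one. This gives (1). Since $h^0(S,L^j)\le Cj^{\dim B-2}$, some nonzero section of $L^j|_O$ vanishes on $S$ together with its first $\lfloor c'j^2\rfloor$ derivatives in the direction $v$, where $c'>0$. By (1), the number in (2) is at most $(C/j+o(1))\rho^2$, and $j$ is arbitrary.
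\end{proof}

\subsection{Branches}
Fix a smooth radial probability density supported in $D_{1/2}$, and let $\theta_R$ be the probability density obtained by dilating it by $R$. Let $g:D_R\to X$ be a holomorphic disc not contained in the branch locus of $p$. A component $\Sigma$ of the normalization of $D_R\times_XX^s$ is an \emph{$(R,\ep)$-branch} if its map to $T$ is $\ep$-close to a single line in the coordinate of $D_R$.

For each nonzero ideal sheaf $I$ on $X_0^s$, choose generators $\sigma$ of some $I\otimes L^k$ and put $u_I=\log\|\sigma\|^2$. The \emph{drift} of $I$ on a branch is
\[
d_I=\frac1{\deg\Sigma}\int_\Sigma\theta_R\,dd^cu_I ,
\]
with $d_I=+\infty$ if $I$ vanishes on $\Sigma$. As $R\to\infty$ and $\ep\to0$, we have
\begin{equation}\label{dnu}
d_I=\frac1{\deg\Sigma}\int_\Sigma\theta_R\,\nu_\sigma-k+o(1).
\end{equation}
Changing $u_I$ by a bounded function changes $d_I$ by $O(R^{-2})$.

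Let $\mathcal K$ be the set of cluster points of $(v,(d_I)_I)$ as $R\to\infty$ and $\ep\to0$, where $v$ is the direction of the line. It is compact in the product topology. Ideals on $T$, or on $T/B$, which do not vanish on $Y$ have a drift by pull-back.

Let $B$ be an abelian subvariety and $q:T\to T/B$ the quotient. Generators of $I\otimes L^k$, for an ideal $I$ on $T$, give sections of the vector bundle $q_*L^k$. Their coefficients in local frames generate an ideal on $T/B$. Its pull-back $I^B$ contains $I$.

\begin{lem}\label{rules}
There is a nonzero ideal $I_*$ on $X_0^s$ such that the following hold at every $(v,d)\in\mathcal K$, with $B$ the closure of $v$.
\begin{enumerate}
\item $d_J\ge0$ for every ideal $J$ from $T/B$.
\end{enumerate}
Moreover there is an ideal $J_0$ from $T/B$, and a finite set $\mathcal J$ of such ideals, both depending only on $B$, such that:
\begin{enumerate}
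\item[(2)] If $d_{J_0}=d_{I^B}=0$, then $d_I\ge0$.
\item[(3)] If $d_J=0$ for all $J\in\mathcal J$, then $d_{I_*}\ge1$.
\end{enumerate}
\end{lem}
\begin{proof}
Take a sequence of branches along which $v$ and the finitely many relevant drifts converge. On unit discs their projections to $T/B$ are asymptotically constant. So if $J$ is generated by a tuple $s$ of sections of an ample bundle on $T/B$, then $d_J=\lim(\deg\Sigma)^{-1}\int\theta_R\nu_s$. This proves (1).

Suppose that $d_J=0$. Then for a set of centres $z$ of $\theta_R$-measure tending to one, the mass of $\nu_s$ over $D(z,\rho)$ tends to zero, with $\rho\to\infty$ slowly. Over these discs the branch misses the zero set of $J$. The projective map $[s]$ has area tending to zero, so it is asymptotically constant on compact sets.

Let $J_0$ define the union of the fixed sets of those $w\ne1$ whose linear part is the identity on $\Lie B$. It does not vanish on $Y$, by Proposition~\ref{data}(b). An inertia element of a branch preserves the branch, so for late terms its linear part fixes $v$, and hence fixes $\Lie B$. If $d_{J_0}=0$, the branches are therefore unramified over the discs just found.

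Recentring and passing to subsequences, we obtain \emph{slow sequences}. These are discs $g_n:D_{\rho_n}\to X^s$, with $\rho_n\to\infty$, such that $ag_n$ converges to a line $\ell$ of direction $v$, and such that for each of the given ideals $J$ of drift zero, $g_n$ misses its zero set and $[s]\circ g_n$ converges to a constant. By \eqref{dnu} and Fubini's theorem, a tuple $\sigma$ of sections of $L^k$ has drift at least $k'-k$ provided that
\begin{equation}\label{crit}
\liminf_n\nu_\sigma(D_\rho)\ge(k'-o(1))\pi\rho^2\qquad(\rho\to\infty)
\end{equation}
uniformly over slow sequences.

Let $\sigma$ generate $I\otimes L^k$ on $T$, and let $g_n$ be slow for $I^B$. The vector of coefficients of $\sigma$ along $qag_n$ has no zeros and converges projectively to a constant. So there are nowhere vanishing holomorphic functions $c_n(z)$ and a nonzero tuple $\sigma_\infty$ on the orbit $O$ of $\ell$ such that, in local frames,
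\begin{equation}\label{lim}
\sigma(ag_n(z)+b)/c_n(z)\longrightarrow\sigma_\infty(\ell(z)+b)\qquad(b\in B).
\end{equation}
Lemma~\ref{count}(1) gives \eqref{crit} with $k'=k$. This proves (2).

For (3), suppose first that $Y$ is not $B$-invariant, and let $I_Y$ be its ideal. Then $I_Y^B$ does not vanish on $Y$. Take $\mathcal J=\{J_0,I_Y^B\}$. The hypothesis of (3) cannot hold, because for $b=0$ the left side of \eqref{lim} would vanish identically and the right side would not.

It remains to treat subvarieties $B$ of the connected stabilizer $B_0$ of $Y$. As in \cite{Yam15}, the point is that a curve transversal to the branch divisor avoids the ramification divisor. Let $\hat X$ be a resolution of $X^s$. It is of general type, so there is a nonzero section $\tau$ of $K_{\hat X}^m\otimes L^{-1}$ for some $m$. Choose a $B_0$-invariant rational form $\xi$ of top degree on $Y$, and a smooth dense invariant open set $Y^\circ$ on which $\xi$ has no zeros or poles. Let $\vartheta$ be a general section of $L^k$, for large $k$, vanishing on $Y\setminus Y^\circ$ and on the locus over which $\hat X\to Y$ is not finite \'etale. Its divisor $\Delta$ on $Y^\circ$ is reduced. For large $M$,
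\[
s_*=\vartheta^M\tau/\xi^m
\]
is a holomorphic section of $L^{Mk-1}$ on $\hat X$, and hence on $X_0^s$. Let $I_*$ be its ideal. It does not depend on $B$.

Fix $e\in\Lie B$ with closure $B$, and let $S=\{\vartheta=\partial_e\vartheta=0\}\subset Y^\circ$. A divisorial component of $S$ is tangent to $e$, so it is $B$-invariant. Hence, over a dense open subset of $Y^\circ/B$, the fibres of $S$ form a flat family of codimension at least two in the orbits. This gives a rational map from $Y/B$ to a Hilbert scheme. Define it by a tuple which vanishes on the complement of that open subset, and let $J_1$ be the ideal of this tuple. Put $\mathcal J=\{J_0,J_1,(\vartheta)^B\}$.

Along a slow sequence, the fibres of $S$ over $qag_n(z)$ converge to a single set $S_\infty\subset O$. Add to it the points where the reduced divisor of $\vartheta_\infty$ is singular, or is tangent to $e$ or to $v$. The resulting set $S'$ has codimension at least two and bounded degree. By Lemma~\ref{count}, the zeros of $\vartheta_\infty\circ\ell$ in $D_\rho\setminus\ell^{-1}(S')$ have total multiplicity $(k+o(1))\pi\rho^2$.

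Let $z_0$ be such a zero, of multiplicity $m_0$. For $(z,t)$ near $(z_0,0)$ and large $n$, the point $ag_n(z)+te$ lies in $Y^\circ\setminus S$. By \eqref{lim}, the zero set of $\vartheta(ag_n(z)+te)$ is therefore an unramified cover of degree $m_0$ of a disc about $z_0$. So it consists of $m_0$ disjoint graphs $t=t_{n,j}(z)$. All the $t_{n,j}$ converge to one function with a simple zero at $z_0$. Thus $ag_n$ meets $\Delta$ transversally at $m_0$ smooth points near $z_0$.

Over a smooth point of $\Delta$, the map $X_0^s\to Y$ is locally a disjoint union of cyclic covers branched along $\Delta$. A transversal disc can only lie on an unramified sheet, and there $s_*/\vartheta^M$ is holomorphic. So $s_*\circ g_n$ has at least $Mm_0$ zeros near $z_0$. This is \eqref{crit} with $k'=Mk$ for a section of $L^{Mk-1}$, which proves (3).
\end{proof}

\begin{lem}\label{HB}
Some finite positive combination $u^s$ of the $u_I$ has drift bounded below by a positive constant on all $(R_1,\ep_1)$-branches, for suitable $R_1$ and $\ep_1$.
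\end{lem}
\begin{proof}
It suffices to find a convex combination of the continuous functions $\min(d_I,j)$, $j\in\mathbb N$, which is positive on $\mathcal K$. If there is none, the Hahn--Banach theorem gives a probability measure on $\mathcal K$ with $\int d_I\le0$ for all $I$.

We claim that $d_I=0$ almost everywhere for every ideal $I$ on $T$ not vanishing on $Y$. Otherwise take a maximal counterexample $I$. There are only countably many $B$, so it suffices to show that $d_I\ge0$ almost everywhere on the set where $v$ has a given closure $B$. If $I^B=I$, this is Lemma~\ref{rules}(1). Otherwise $d_{I^B}=0$ almost everywhere, by maximality.

We now note that Lemma~\ref{rules}(2) remains true without the assumption on $J_0$. Indeed, use connected components of the branch over the discs $D(z,\rho)$ in place of discs. They are covers of degree at most $|W|$. The map $[s]$ induces a map from the disc to a symmetric power of projective space, with area tending to zero. This map is asymptotically constant, and so is $[s]$ on each component over a smaller disc. Hence \eqref{lim} holds on these components. Pushing $\log|\sigma/c_n|^2$ forward to the disc gives \eqref{crit} for each sheet on average. Thus $d_I\ge0$ almost everywhere, and the claim follows.

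By Lemma~\ref{rules}(3), we now have $d_{I_*}\ge1$ almost everywhere. This contradicts $\int d_{I_*}\le0$.
\end{proof}

\subsection{Ramification of the spectral cover}
The next lemma is a local version of an argument in \cite{Yam10}.

\begin{lem}\label{mix}
Let $g_n:D_{R_n}\to X$, with $R_n\to\infty$, be discs not contained in the branch locus, such that the uniform distance from $\pi g_n$ to a line tends to zero. Then, for a proportion tending to one of the $z\in D_{R_n/2}$, all components over $D(z,R_1)$ are $(R_1,\ep_1)$-branches.
\end{lem}
\begin{proof}
We may assume that the directions converge to a vector $v$, with closure $B$. For $\eta=\omega_i-\omega_j\neq0$, let $K_\eta$ be the largest abelian subvariety on which $\eta$ vanishes. The zero set of $a^*\eta$, as a section of $p^*\Omega^1_X$, maps into a finite union $\Phi_\eta$ of cosets of $K_\eta$. If $\eta(v)=0$ and $\eta|_B\ne0$, then $K_\eta\cap B$ has codimension at least two in $B$. Call a parameter of a line of direction $v$ exceptional if its image lies over $\Phi_\eta$ for such an $\eta$. This notion is compatible with the action of $W$. Exceptional parameters have density zero, uniformly, by Lemma~\ref{count}(2).

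It therefore suffices to consider a recentred sequence converging to a line $\ell$ with no exceptional parameter in $\overline D_{R_1+1}$. The covers converge to the union of the lines $w\ell$. Two distinct such lines agree at finitely many parameters of the disc. Suppose that a component approaches more than one line. Then the same is true of a component $\Sigma_n$ over discs shrinking slowly to one of these parameters, say $z_0$. Relabel so that $\ell$ is any one of the lines approached by $\Sigma_n$.

The symmetric functions of the holomorphic functions $\omega_i(g_n')$ converge to constants. Away from the crossings this holds because the area of the deviation from each line tends to zero; across them it holds by the maximum principle. So $\omega_i(g_n')\to\omega_i(v)$ on $\Sigma_n$.

Let $w$ be an inertia element of $\Sigma_n$ for infinitely many $n$. Each $\eta=\omega_i-w^*\omega_i$ vanishes at the corresponding ramification point. Hence $\eta(v)=0$ and, if $\eta\ne0$, the point $\ell(z_0)$ lies over $\Phi_\eta$. As $z_0$ is not exceptional, $\eta|_B=0$. By Proposition~\ref{data}(b), the linear part of $w$ fixes $B$. Since $w$ fixes $\ell(z_0)$, it fixes $\ell$. The inertia elements generate the Galois group of $\Sigma_n$ over the disc. So $\Sigma_n$ approaches only $\ell$, a contradiction.
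\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
Put $u=\sum_wu^s\circ w$ and $\theta=\theta_{R_1}*\theta_{R_0}$. Along discs close to lines, the $\theta_{R_1}$-averages of $dd^cu$ are bounded below. By Lemmas~\ref{HB} and~\ref{mix}, most of them exceed a positive constant. This gives (2) for large $R_0$ and small $\ep_0$, with $c$ independent of $R_0$, for discs not in the branch locus.

If the $\sigma^{(j)}$ generate $I$ locally, the coefficients of the polynomial $\prod_w\sum_jt_jw^*\sigma^{(j)}$ are $W$-invariant, and their norm is comparable to $\prod_w|w^*\sigma|$. So $u$ has the required form up to a bounded function, which contributes $O(R_0^{-2})$. Finally, choose $\sigma_1$ as in (1), with all $s_i$ vanishing on the image of the branch locus. Add small multiples of $\log\|\sigma_1\|^2$ and $\log\|s_0\|^2$, and rescale the sections so that $u\le0$.
\end{proof}

Put $Z=\{u=-\infty\}\subset X$ and $\kappa=\sum c_ik_i$. If $\omega_X$ is the Fubini--Study form of $X\subset\PP^N$, then
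\begin{equation}\label{dom}
dd^cu+\kappa\omega\ge c_1\omega_X .
\end{equation}

\section{Planar domains and approximation by discs}\label{local}

\begin{lem}\label{planar}
Given $C_0,\ep>0$, there is $l_0>0$ with the following property. Let $\Sigma\subset\C$ be compact with piecewise smooth boundary, and let $f$ be a holomorphic map to $X$ defined near $\Sigma$. Suppose that its $\omega_X$-area is at most $C_0$ and its boundary has $\omega_X$-length $l\le l_0$. Then $\pi f$ sends each component of $\Sigma$ to a set of diameter less than $\ep$, and $\int_\Sigma f^*\omega\le Cl^2$.
\end{lem}
\begin{proof}
Take a sequence with $l\to0$. By compactness of integral currents and King's theorem \cite{Kin71}, a subsequence of $f_*[\Sigma]$ converges to an effective algebraic one-cycle. Suppose that a component has positive geometric genus. Then there are closed one-forms $\beta_1,\beta_2$ near the support such that $\beta_1\wedge\beta_2$ has nonzero integral over the cycle. By slicing, we may discard the part of $\Sigma$ outside a small neighbourhood of the support and keep $l\to0$. The periods of the $\beta_i$ on the boundary loops then vanish. As $\Sigma$ is planar, the $f^*\beta_i$ are exact, and Stokes' formula gives $\int f^*(\beta_1\wedge\beta_2)=O(l^2)$. This is a contradiction. So all components are rational, and $\int f^*\omega\to0$.

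For most linear projections $X_0\dashrightarrow\PP^1$, the composed map has small area and short boundary. Cover the image of the boundary by disjoint discs of small total radius. The number of preimages is constant outside these discs, so it is zero. Each component of $\Sigma$ therefore maps into one disc. This bounds the diameters. The last inequality follows from Stokes' formula, applied to local primitives of $\omega$.
\end{proof}

A \emph{datum of level $n$} on an open set $U\subset\C$ consists of a holomorphic map $f$ to $X$, defined off a closed polar set and with $u\circ f\not\equiv-\infty$, and a smooth function $\chi\ge0$ vanishing near that polar set. Put
\[
\varphi=n-u\circ f,\qquad\psi=\log\varphi,\qquad w=\chi^2/\varphi .
\]
From here on $w$ denotes this weight. We define three absolutely continuous positive measures:
\begin{align*}
\fa&=w\,f^*\omega,\\
\fm&=-\chi^2dd^c\psi+\kappa\fa=w\,f^*(dd^cu+\kappa\omega)+\chi^2d\psi\wedge d^c\psi,\\
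\ft&=\fa+\fm+n\,d\chi\wedge d^c\chi .
\end{align*}
For $\lambda>0$, the \emph{$K$-window} is the set $\{|\log(w/\lambda)|\le K\}$. Let $\alpha_{\lambda,K}$ be the restriction of $f^*\omega$ to it, and put
\[
M_\lambda=\lambda^{-1}\gamma(\log(w/\lambda))\,\ft,\qquad\gamma(x)=(1+|x|)^{-3/2}.
\]
By \eqref{dom}, on the $K$-window we have
\begin{equation}\label{win}
f^*\omega_X\le C_KM_\lambda,\qquad|\nabla\psi|^2+|\nabla\log\chi|^2\le C_KM_\lambda/n .
\end{equation}

\begin{prop}\label{limit}
Take data of levels $n\to\infty$ on a domain $U$, and numbers $\lambda=\lambda_n$ such that the $M_\lambda$ are locally uniformly bounded. Along a subsequence, $w/\lambda$ converges locally in measure to a constant $w_\infty\in[0,\infty]$, and the following hold.
\begin{enumerate}
\item If $w_\infty\in\{0,\infty\}$, then $\alpha_{\lambda,K}\to0$ locally, for every $K$.
\item Otherwise $f$ converges locally in measure to a holomorphic map $h:U\to X$, and $\alpha_{\lambda,K}\to h^*\omega$ in $L^1_{\rm loc}$ for every $K>|\log w_\infty|$.
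\item Suppose that $U=D_{2R_0}$, $M_\lambda(U)\le M_0$, $w_\infty=1$, and $\pi h$ is the restriction of a line. Then, for some $K\geq 1$ depending only on $M_0$,
\[
\liminf\frac1\lambda\int_{K\text{\rm-window}}\theta\,d\fm\ \ge\ \kappa\int\theta\,h^*\omega+\frac c2 .
\]
\end{enumerate}
\end{prop}
\begin{proof}
We work on a relatively compact disc. We shrink it slightly, and pass to subsequences, without comment. Two standard facts will be used.

\emph{Length--area.} Suppose that a smooth function has Dirichlet energy $e$, and that $f$ has $\omega_X$-area at most $C$ where the function takes values in a given interval. Then some regular level in that interval has length $O(\sqrt{Ce})$.

\emph{Capacity.} Suppose that a smooth function has energy $e$ and equals $1$ on half of the disc. Then the part of a smaller disc where it is at most $1/2$ has logarithmic capacity $O(e^{-c'/e})$, where the base is Euler's number. By Cartan's lemma it is covered by finitely many discs with $\sum r_j^{1/3}=O(\exp(-c''/e))$.

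\smallskip\noindent\emph{Step 1: the weights.}
By \eqref{win}, each smooth truncation of $\log(w/\lambda)$ has energy $O(1/n)$. The Poincar\'e inequality gives $w_\infty$. In case (1), apply the two facts to a cut-off of the window. Inside a suitable circle, the window lies in a region of bounded area whose boundary length tends to zero. Lemma~\ref{planar} gives (1).

Now suppose $0<w_\infty<\infty$, and rescale $\chi$ so that $\lambda=1$. Let $\bar\varphi=\exp\bar\psi\ge n$ be a median of $\varphi$, and put $\bar\chi^2=w_\infty\bar\varphi$. The product of $\arctan(\psi-\bar\psi)$ with a cut-off of a large window has energy tending to zero. Hence $\varphi/\bar\varphi$ and $\chi/\bar\chi$ tend to $1$ in measure.

For $K\ge2$, let $\eta_K$ be a product of cut-offs of $\chi/\bar\chi$ and of $\psi-\bar\psi$. We take it supported where $|\chi/\bar\chi-1|\le1/K$ and $|\psi-\bar\psi|\le K$, and equal to $1$ where half of these bounds hold. On its support $\gamma(\log w)\ge c'K^{-3/2}$. The bound on $M_\lambda$ therefore gives
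\begin{equation}\label{eta}
\bar\varphi\int|\nabla\eta_K|^2\le C(K^{-1/2}+K^{7/2}/n).
\end{equation}
The same estimate for narrower cut-offs shows that, for each $\ep>0$, both $|\varphi/\bar\varphi-1|$ and $|\chi/\bar\chi-1|$ are less than $\ep$ outside a set of measure $O(\exp(-c_\ep\bar\varphi))$. We call sets of this size \emph{exponentially small}.

\smallskip\noindent\emph{Step 2: the limit in $X_0$.}
Cover $\{\eta_K\le1/2\}$ by closed discs with $\sum r_j^{1/3}\le\delta$, using the capacity estimate. Enlarge their radii to $r_j^{1/3}$, and merge the enlarged discs into disjoint ones of total radius at most $\delta$. Call these the \emph{holes}. Let $Q$ be the component of the complement of the original discs which contains the complement of the holes.

For fixed $K$, the $\omega_X$-area of $\{\eta_K>0\}$ is bounded, and some level of $\eta_K$ in $(1/4,1/2)$ has length tending to zero. About any point there is a circle with radius in $(\rho^2,\rho)$ which misses the holes and has length $O(|\log\rho|^{-1/2})$. By Lemma~\ref{planar}, $\pi f$ has small oscillation on the part of $Q$ inside this circle. So $\pi f$ converges uniformly on $Q$ to a continuous map $h_0$.

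By a diagonal argument this persists when $Q$ and the holes are defined with $K=K_n\to\infty$ slowly, which we now do. Then \eqref{eta} allows us to take
\begin{equation}\label{sep}
\bar\varphi=o(\log(1/\delta)).
\end{equation}
Call a sequence \emph{negligible} if it is $O(\delta^{c'})$ for some $c'>0$, and \emph{moderate} if it is at most $\delta^{-o(1)}$.

A bounded holomorphic function on $\overline Q$ has an \emph{approximant}, namely its Cauchy integral over an outer circle. Off the holes, the two differ by $O(\sum r_j/r_j^{2/3})=O(\delta)$ in $C^1$. In particular $h_0$ is holomorphic. Choose homogeneous coordinates $x(z)$ of $h_0$ and a holomorphic covector $\Xi(z)$ with $\Xi\cdot x=1$. Then $\Xi$ trivializes $\mathcal O(1)$ along $\pi f|_Q$, and the $\sigma_i\circ f$ become bounded tuples of functions. Let $\tilde\sigma_i$ be their approximants.

\smallskip\noindent\emph{Step 3: comparison of Laplacians.}
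Let $v$ be a sequence of functions, uniformly bounded above, with $dd^cv+\kappa\beta\ge0$, where $\beta\geq0$ tends uniformly to $h_0^*\omega$. Suppose that $v-u\circ f\to0$ uniformly off an exponentially small set. Fix $K$ and a test function $\zeta\ge0$, and put $I=\bar\varphi\int\zeta\eta_K^2\chi^{-2}d\fm$. The sequence $I$ is bounded. We claim that
\begin{equation}\label{comp}
\int\zeta\,(dd^cv+\kappa\beta)\le I+CK^{-1/4}\sqrt I+o(1),
\end{equation}
with $C$ independent of $K$.

Put $H(t)=-\bar\varphi\log((n-t)/\bar\varphi)$. Then
\[
\bar\varphi\chi^{-2}\fm=dd^cH(u\circ f)+\kappa(\bar\varphi/\varphi)f^*\omega .
\]
Integrate the first term twice by parts against $\zeta\eta_K^2$. Two terms involve $\nabla\eta_K$. The one containing $\nabla H$ is at most $CK^{-1/4}\sqrt I+o(1)$, by \eqref{eta} and $\fm\ge\chi^2d\psi\wedge d^c\psi$. The other tends to zero, since $|H|\le K\bar\varphi$ there and $\nabla\eta_K$ has exponentially small support. Applying Fatou's lemma to the second term, we get
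\[
I+CK^{-1/4}\sqrt I\ge\int\eta_K^2H(u\circ f)\,dd^c\zeta+\kappa\int\zeta\,h_0^*\omega-o(1).
\]
Let $H_\ep$ equal $H$ where $|(n-t)/\bar\varphi-1|\le\ep$, and extend it by its tangent lines. The quasi-subharmonic functions $v$ have $L^2$ norm $O(\bar\varphi)$. Hence $\eta_K^2H(u\circ f)-H_\ep(v)\to0$ in $L^1$. Since $H_\ep$ is convex,
\[
dd^cH_\ep(v)\ge(1+\ep)^{-1}(dd^cv+\kappa\beta)-(1-\ep)^{-1}\kappa\beta .
\]
Letting $\ep\to0$ proves \eqref{comp}.

\smallskip\noindent\emph{Step 4: a holomorphic disc in $X$.}
By \eqref{sep}, Step 3 applies to $v=\sum c_i\log|\tilde\sigma_i|^2-\kappa\log|x|^2$. So $\tilde s_0$ has a bounded number of zeros. Also $|\tilde s_0|\ge\exp(-C\bar\varphi)$ on most of the disc. Factoring out the zeros and using Harnack's inequality, we find that $1/\tilde s_0$ is moderate near some outer circle.

Put $S=\tilde\sigma_1$. If $S(z_n)$ is negligible at some points $z_n$ inside this circle, replace $S$ by $(S-S(z_n))/(z-z_n)$. By Rouch\'e's theorem the first coordinate loses a zero. After we add a hole about $z_n$ whose radius is a small power of $\delta$, the new $S$ is still negligibly $C^1$-close to homogeneous coordinates of $f$ off the holes. After boundedly many steps, $1/\min|S|$ is moderate. By the maximum principle, $S$ satisfies the equations of $X$ up to a negligible error on the whole disc.

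The corona theorem \cite{Car62} gives a holomorphic $\Xi'$ with $\Xi'\cdot S=1$, bounded by a power of $1/\min|S|$. Consider the smooth closed affine variety
\[
\{(y,y'):\ y\text{ lies in the cone over }X,\ y'\cdot y=1\}.
\]
An algebraic splitting of its normal bundle gives a holomorphic retraction onto it. By the \L ojasiewicz inequality, this retraction is defined at points of moderate size where the equations are negligible, and it moves them by a negligible amount. Apply it to $(S,\Xi')$. We obtain holomorphic discs $g$ in $X$, with moderate derivative, which are negligibly $C^1$-close to $f$ off the holes. The holes have negligible size, so $\pi g\to h_0$ uniformly.

\smallskip\noindent\emph{Step 5: conclusion.}
By \eqref{sep}, Step 3 applies to $v=u\circ g$ and $\beta=g^*\omega$. By \eqref{dom} the discs $g$ have bounded area. So they converge off a finite set to a holomorphic map $h$, and $\pi h=h_0$. Off the holes, $f^*\omega\to h^*\omega$ uniformly. The boundaries of the holes have negligible total $\omega_X$-length. So the length--area estimate and Lemma~\ref{planar} show that the $\alpha_{\lambda,K}$-mass of the holes tends to zero. This proves (2).

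In case (3), Proposition~\ref{key} bounds the left side of \eqref{comp}, with $\zeta=\theta$, from below by $c+\kappa\int\theta\,h^*\omega-o(1)$. The support of $\eta_K$ lies in the $(K+2)$-window, and $\chi^2\ge(1-1/K)^2\bar\varphi$ on it. A large $K$ gives (3).
\end{proof}

\section{Proof of the Main Theorem}\label{global}

The statement is local. Take a disc $D$ whose boundary misses $E\cup f^{-1}(Z)$, and a smaller disc $D'\Subset D$ containing $E\cap D$. By the theorem of af H\"allstr\"om and Kametani \cite{Nos60}, a meromorphic function with an essential singularity in a compact polar set takes almost every value infinitely often. Applying this to general projections, we see that it suffices to prove $\int_{D\setminus E}f^*\omega_X<\infty$. We suppose that this area is infinite.

Since $E$ is polar, there are smooth functions $0\le\chi\le1$ of energy at most $n^{-3}$, which vanish near $E$ and equal $1$ outside its $1/n$-neighbourhood. They define data of level $n$ on $D$. By \eqref{dom} and Fatou's lemma, $n\fm(D)\to\infty$. Integration by parts gives
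\[
\fm(D)\le\kappa\fa(D)+O(1/n)+O\bigl(\sqrt{n^{-3}\fm(D)}\bigr).
\]
Therefore, for large $n$,
\begin{equation}\label{balance}
\fm(D)\le(\kappa+o(1))\fa(D),\qquad\ft(D)\le(\kappa+2)\fa(D),\qquad n\fa(D)\to\infty .
\end{equation}
We shall contradict the first inequality.

\subsection{The choice of scales}
We have $\int_0^\infty\alpha_{\lambda,K}\,d\lambda=2\sinh(K)\,\fa$ and $\int_0^\infty M_\lambda\,d\lambda=4\ft$. Let $\mathbf P_n$ be the probability measure on pairs $(z,\lambda)$ proportional to $d\alpha_{\lambda,1}(z)\,d\lambda$. Its first marginal is $\fa/\fa(D)$.

For fixed $\lambda$, write $M=M_\lambda$, extended by zero to $\C$, and $\alpha=\alpha_{\lambda,1}\le CM$. Let $r_m(z)$ be the largest radius with $M(D(z,r_m(z)))\le m$, and put $r=r_1$. When finite, these functions are $1$-Lipschitz. A covering argument gives
\begin{equation}\label{pack}
M\{z\in D(x,t'):\ r(z)\ge t\}\le C(1+t'/t)^2 .
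\end{equation}
Only values $\lambda\le3/n$ occur, and $n\fa(D)\to\infty$. So, with $\mathbf P_n$-probability tending to one, $z\in D'$ and $r(z)=o(1)$. We consider only such pairs.

Call $(z,\lambda)$ \emph{$s$-tame} if, with $r=r(z)$,
\begin{enumerate}
\item[(T1)] $\alpha(D(z,r/2))\ge1/s$;
\item[(T2)] for each $R=2,4,8,\dots$ there is $x_R$ with $M(D(z,Rr)\setminus D(x_R,r/R))\le sR^{11}$.
\end{enumerate}
The estimate for (T2) below is a version for measures of \cite[Lemma 2.3]{BS01}.

\begin{lem}\label{tame}
We have $\lim_{s\to\infty}\liminf_n\mathbf P_n(s\text{\rm-tame})=1$.
\end{lem}
\begin{proof}
By \eqref{balance}, it suffices to bound the $\alpha$-mass of the other points by a small multiple of $M(\C)$, uniformly in $\lambda$.

Select disjoint discs $D(x,r_m(x))$ greedily, in increasing order of radius. Their centres form a set $\Pi_m$ of at most $M(\C)/m$ points. For each $y$ there is $x(y)\in\Pi_m$ with $r_m(x(y))\le r_m(y)$ and $|x(y)-y|\le2r_m(y)$.

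Next choose nested subsets of $\Pi_m$, indexed by $i\in\mathbb Z$, each a maximal $2^i$-separated subset of the previous one. Put $t(x)=2^i$ if the $i$-th subset is the last to contain $x$. If two points of $\Pi_m$ are at distance $d$, then some $x\in\Pi_m$ within $2d$ of both has $d/16\le t(x)\le2d$.

Suppose that (T2) fails at $z$ for a given $R$. Cover $D(z,Rr)$ by $CR^4$ discs of radius $r/10R$. Two of them, with centres at least $0.9r/R$ apart, have mass greater than $m=sR^7/C$. So there is $x\in\Pi_m$ with $|z-x|\le CR^2t(x)$ and $r(z)\ge t(x)/CR$. By \eqref{pack}, such points have mass at most $CR^6M(\C)/m\le CM(\C)/sR$. The sum over $R$ is at most $CM(\C)/s$.

For (T1), call $D(y,r(y)/8)$ a Whitney disc. In each Whitney disc, the points violating (T1) have $\alpha$-mass less than $1/s$. Fix a large integer $\Lambda$. Call $z$ \emph{marked} if there is $x\in\Pi_1$ with $|z-x|\le2^{20\Lambda}r(z)$ such that $r(x)$ or $t(x)$ is within a factor $2^{20\Lambda}$ of $r(z)$. The marked points are covered by $C_\Lambda M(\C)$ Whitney discs.

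Let $z$ be unmarked. The points of $\Pi_1$ within $2^{10\Lambda}r(z)$ of $z$ form a cluster of diameter less than $2^{-10\Lambda}r(z)$. It contains $x=x(z)$, and $r(x)<2^{-20\Lambda}r(z)$. Let $i$ be the multiple of $\Lambda$ nearest to $\log_2r(z)$. On the annulus
\[
N=\{2^{i-2\Lambda}<|y-x|<2^{i+2\Lambda}\},
\]
the radius $r(y)$ is within a factor $3$ of $|y-x|$, and $x(y)$ belongs to the cluster. The point $z$ lies in the middle part of $N$, where the exponents are $i\pm\Lambda$. Keep one annulus for each $i$ and each cluster. These annuli have overlap bounded independently of $\Lambda$.

At most $CM(\C)$ of them have $M(N)>1$, and each is covered by $C_\Lambda$ Whitney discs. Suppose that $M(N)\le1$. By \eqref{win} and the length--area estimate, we can choose a circle on each side of the middle part, and $K\in(1,2)$, so that the part of the $K$-window between the circles has boundary length $l$ with $l^2\le C(1/\Lambda+1/n)M(N)$. By Lemma~\ref{planar}, the middle part has $\alpha$-mass at most $Cl^2$. In total, (T1) fails on a set of $\alpha$-mass at most $(C/\Lambda+C/n+C_\Lambda/s)M(\C)$.
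\end{proof}

\subsection{Most of the area is close to lines}
Rescaling at typical points of the area measure is also the idea of \cite{Duv08}. Here the limits can contain cylinders as well as planes. So a \emph{chart} at $z$ will be a map
\[
j(\zeta)=z+r'(\exp(b\zeta)-1)/b,\qquad r'\in\C^*,\quad0\le b\le b_0,
\]
read as $z+r'\zeta$ when $b=0$. The constant $b_0$ is $2\pi|W|$ divided by the length of the shortest period of $A$.

Call $z$ \emph{$\ep$-good} if $w(z)>0$ and there are a chart at $z$, with $j(D_{1/\ep})\subset D$, and a line $\ell$ in $X_0$, such that:
\begin{enumerate}
\item[(G1)] off a subset of $D_{1/\ep}$ of measure less than $\ep$, we have $\operatorname{dist}(\pi fj,\ell)<\ep$ and $|\log(w\circ j/w(z))|<\ep$;
\item[(G2)] $\|j^*\alpha_{w(z),1/\ep}-\ell^*\omega\|_{L^1(D_{1/\ep})}<\ep$.
\end{enumerate}

\begin{lem}\label{good}
For each $\ep>0$, the points which are not $\ep$-good have $\fa$-mass $o(\fa(D))$.
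\end{lem}
\begin{proof}
Call these points bad. Take a sequence of $s$-tame pairs, and rescale so that $z=0$ and $r(z)=1$. Along a subsequence, (T2) shows that $M$ is locally bounded on a set $U$ which is either $\C$, or $\C\setminus\{y_0\}$ with $|y_0|\ge1$. In the second case we may assume that the mass of every neighbourhood of $y_0$ tends to infinity. In the first case choose any $y_0$. By (T1) and Proposition~\ref{limit}, we have $|\log w_\infty|\le1$, and there is a limit $h:U\to X$ with $\pi h$ nonconstant.

Let $F$ be as in Proposition~\ref{data}(c). The flat form of $A$ descends to the curvature of a continuous metric on a $\mathbb Q$-line bundle on $X_0$. So the integral of $|F'|^2$ over an annulus of fixed shape is bounded by a constant plus a multiple of the $\omega$-area of a larger annulus. By (T2) and subharmonicity, $|F'|$ has polynomial growth on sequences of circles tending to $y_0$ and to $\infty$. Thus $F'$ is a nonzero Laurent polynomial in $(y-y_0)^{1/k}$.

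At each of the two ends, $|(y-y_0)F'(y)|$ has a limit, and at least one of the limits is nonzero. If the limit is zero, $\pi h$ extends and the end has finite area. If it is infinite, $\pi h$ approaches lines in the affine charts with $r'=1/|F'(y)|$. In the remaining case $F=v\log(y-y_0)+\mathrm{const}+o(1)$ with $v\ne0$. Continuing $F$ along $|W|$ turns shows that $2\pi i|W|v$ is a period. Then $\pi h$ approaches lines in the charts $y_0+(y-y_0)\exp(\zeta/|v|)$, which have $b\le b_0$. In the last two cases the end has infinite area. By Proposition~\ref{limit}(2), on compact sets far enough out in such an end, the bad points have $\alpha$-mass tending to zero.

We finish by mass transport. For fixed $\lambda$, write $y\sim_\rho z$ if $|y-z|\le\rho\min(r(y),r(z))$, and put
\[
a_\rho(z)=\alpha_{\lambda,2}\{y\sim_\rho z\},\qquad b_\rho(z)=\alpha\{y\text{ bad},\ y\sim_\rho z\}.
\]
After rescaling, the sets $\{y\sim_\rho z\}$ stay in compact subsets of $U$. As $\rho\to\infty$ they exhaust $U$, apart from the atoms of the limit of $M$. So every subsequential limit of $(a_\rho,b_\rho)_{\rho\in\mathbb N}$ along tame pairs satisfies
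\[
\lim_\rho a_\rho=\infty,\qquad\sup_\rho b_\rho<\infty .
\]

Pass to a subsequence along which the law of this vector, restricted to $s$-tame pairs, converges in the compact space $([0,\infty]^2)^{\mathbb N}$. The limit law is carried by such limits. Given $\ep'>0$, we can therefore choose first $N$, and then $\rho$, so that for large $n$
\[
a_\rho(z)>N/\ep',\qquad b_{\rho'}(z)<N,\qquad\rho'=2\rho(1+\rho),
\]
for all tame pairs outside a set of probability $\ep'$.

Two points which are $\sim_\rho$-related to the same $y$ are $\sim_{\rho'}$-related to each other. By Fubini's theorem, the bad points satisfying both inequalities have $\alpha$-mass at most $\ep'\alpha_{\lambda,2}(D)$. Integrating over $\lambda$, we get $\mathbf P_n(\text{bad and tame})\le C\ep'$. Lemma~\ref{tame} completes the proof.
\end{proof}

\subsection{Summation of the local inequalities}
Let $G$ be the set of $\ep$-good points. Choose their charts $j_z$ measurably, and give $G$ the measure $d\mathfrak s=d\mathrm{Leb}(z)/|j_z'(0)|^2$. For a continuous radial function $\phi\ge0$ of compact support, put $\phi_z(y)=\sum_{j_z(\zeta)=y}\phi(\zeta)$. For an interval $I$, put
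\[
\Theta_\phi(y,I)=\int_{\{z\in G:\ \log w(z)\in I\}}\phi_z(y)\,d\mathfrak s(z).
\]

\begin{lem}\label{kernel}
As $\ep\to0$, we have $\Theta_\phi(y,I)\le\int\phi+o(1)$, uniformly in $n$, in $y$, and in intervals $I$ of bounded length. If $y$ is $\ep'$-good, with $\ep'$ small enough in terms of $\ep$, and $I$ contains the points within distance $1$ of $\log w(y)$, then $\Theta_\phi(y,I)\ge\int\phi-o(1)$.
\end{lem}
\begin{proof}
Consider two good points with comparable weights, whose charts send points of a fixed disc to the same point. Their scales $|j'(0)|$ are comparable. Otherwise the smaller chart would put a definite amount of area in a set shrinking to a point of the larger chart, contrary to (G2).

Rescale, and let $\ep\to0$. Each chart converges to the universal covering of a flat plane or cylinder, with metric $|dy|/|r'+b(y-z)|$. By (G1), the two limit lines define the same map on the overlap. Both have speed one in $A/W$. So the two flat metrics agree on an open set, and hence everywhere.

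Thus, up to a uniform error $o(1)$, the measure $\mathfrak s$ is the area measure of a single flat surface, restricted to $G$. The function $\phi_z(y)$ is the symmetric kernel which $\phi$ defines on that surface. Its integral in $z$ over the whole surface is $\int\phi$. This gives the upper bound.

Translates of charts and of lines are again charts and lines. So if $y$ is $\ep'$-good, then on a fixed disc of its chart, all points outside a set of measure $\ep'$ are $\ep$-good and have weight close to $w(y)$. This gives the lower bound.
\end{proof}

\begin{proof}[End of the proof of the Main Theorem]
By Lemma~\ref{good}, we can let $\ep$ and $\ep'$ tend to zero so slowly with $n$ that Lemma~\ref{kernel} applies and the $\ep'$-good points have $\fa$-mass $(1-o(1))\fa(D)$. Let $C_0$ be a positive upper bound for $\int\theta\,\ell^*\omega$ over all lines, and put $c_0=c/4C_0$. Fix $\phi$ as above with $\phi=1$ on $D_{2R_0}$, and fix a small $\tau>0$. Let $K$ be given by Proposition~\ref{limit}(3) for $M_0=((\kappa+c_0)C_0+1)/\tau$.

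We claim that for large $n$ and every $z\in G$, with $\lambda=w(z)$,
\begin{equation}\label{final}
\int_{K\text{-window}}\theta_z\,d\fm+\tau\int\phi_z\,\gamma(\log(w/\lambda))\,d\ft\ \ge\ (\kappa+c_0)\int_{K\text{-window}}\theta_z\,d\fa .
\end{equation}
Suppose that this fails along a sequence. Pull the data back by the charts, and divide by $\lambda$. By (G1) and (G2), along a subsequence the right side tends to $(\kappa+c_0)\int\theta\,\ell^*\omega$ for a line $\ell$. The second term on the left then shows that $M_\lambda(D_{2R_0})\le M_0$. By (G1), we have $w_\infty=1$ and $\pi h=\ell$. Proposition~\ref{limit}(3) gives a contradiction, which proves the claim.

Integrate \eqref{final} over $G$ with respect to $\mathfrak s$, and apply Lemma~\ref{kernel}. In the second term, split the values of $\log w(z)$ into unit intervals and use $\sum_{i\in\mathbb Z}\gamma(i)<\infty$. We obtain
\[
(1+o(1))\,\fm(D)+C\tau\,\ft(D)\ge(\kappa+c_0-o(1))\,\fa(D),
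\]
where $C$ does not depend on $\tau$. For small $\tau$ this contradicts \eqref{balance}. Hence $f$ has finite area on $D\setminus E$, and it extends holomorphically.
\end{proof}

\end{document}
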